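\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem,url}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\vect}[1]{\mathbf{#1}}
\newcommand{\cv}{^{\circ}}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\pr}{pr}

\begin{document}
\title{The subalgebra systems of finite majority algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The structures formed by the subuniverses of the square of a finite algebra with a majority term, under intersection, composition and converse, are characterized by an explicit finite list of universal axioms. Together with a theorem of C.~Bergman, this classifies the finite majority algebras up to categorical equivalence. A finite first-order axiomatization is also obtained for near-unanimity terms of every arity.
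\end{abstract}

\maketitle

\section{Introduction}

Two algebras $\A$ and $\B$ are \emph{categorically equivalent} if some equivalence between the varieties they generate, viewed as categories, sends $\A$ to $\B$. Such algebras may differ in size and in signature. For example, by a theorem of Hu~\cite{Hu}, all nontrivial primal algebras are categorically equivalent to the two-element Boolean algebra. McKenzie~\cite{McKenzie} described categorical equivalence in general by means of matrix powers and invertible idempotent terms.

A simple invariant is available for \emph{majority algebras,} that is, algebras with a term $m$ satisfying $m(x,x,y) = m(x,y,x) = m(y,x,x) = x$. Baker and Pixley~\cite{BakPix} proved that the term operations of a finite majority algebra $\A$ are determined by the subuniverses of $\A^2$. These subuniverses form a structure $\bS_2(\A)$ whose operations are intersection, composition and converse, and whose constants are the empty, the diagonal and the full relation. We call it the \emph{subalgebra system} of $\A$.

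\begin{theorem}[{C.~Bergman~\cite{CBergman}}]
\label{thm:Bergman}
Two finite majority algebras $\A$ and $\B$ are categorically equivalent if and only if $\bS_2(\A) \cong \bS_2(\B)$.
\end{theorem}

To turn this theorem into a classification, one has to know which values the invariant takes. The problem is thus to characterize abstractly the structures $\bS_2(\A)$, where $\A$ is a finite majority algebra. Representation problems of this kind need not have an effective answer: it is undecidable whether a finite relation algebra is representable by binary relations (Hirsch and Hodkinson~\cite{HirHod}).

The problem has been studied for \emph{minimal} algebras, those without proper subalgebras. Kaarli and M\'arki~\cite{KaaMar} solved it for minimal algebras that generate arithmetical varieties. Kaarli~\cite{Kaarli} solved it for majority algebras that are \emph{weakly diagonal} in the sense of \cite{KaaPix}, meaning that every nonempty subuniverse of the square contains the graph of an automorphism. In the seminar abstract~\cite{KaarliTalk} he reports on the search for a characterization for minimal majority algebras, where two expected conditions, distributivity and completeness, turned out to need a third. We know of no earlier characterization that covers all finite majority algebras.

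In this paper we solve the problem in full (Theorem~\ref{thm:main}). Besides the standard laws of binary relations, the axioms are two laws that express a Helly property and one law that asserts the existence of loops. The last one accounts for the finiteness of $\A$, and it cannot be replaced by identities. All axioms are universal and have at most five variables, so they can be tested in polynomial time. A finite model with $n$ elements is the subalgebra system of an algebra with fewer than $n^{3n}$ elements, and exponential size is sometimes necessary. The method also gives a finite axiomatization for near-unanimity terms of any arity (Theorem~\ref{thm:NU}).

The proof draws on several known ideas. We work with path-consistent networks, whose connection with distributivity goes back to Montanari~\cite{Montanari}. Our minimal networks follow the pattern of Isbell's injective envelope~\cite{Isbell} and of its version for monoid-valued distances due to Jawhari, Misane and Pouzet~\cite{JawMisPou}. Ramsey's theorem was already applied to the problem in \cite{KaaMar}. The loop law is an elementary relative of the loop lemma of Barto, Kozik and Niven~\cite{BarKozNiv}.

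Section~\ref{sec:preliminaries} fixes the notation and develops our main tool, which builds a finite algebra from a suitable class of networks of any arity. The axioms are listed in Section~\ref{sec:laws}. Section~\ref{sec:majority} contains the main theorem, its proof, and its consequences for minimal algebras and for arithmetical varieties. Near-unanimity terms are treated in Section~\ref{sec:NU}, and Section~\ref{sec:concluding} lists some questions that remain.

\section{Preliminaries}
\label{sec:preliminaries}

\subsection{General}

We write $[n] := \{1, \dots, n\}$. A tuple $\vect{x} \in V^d$ is a map $[d] \to V$, so it can be composed with maps $f \colon V \to W$ and $\tau \colon [d] \to [d]$ to give tuples $f\vect{x}$ and $\vect{x}\tau$. The tuple $\vect{x}[i \to v]$ arises from $\vect{x}$ by changing the $i$-th entry to $v$. We put $\iota := (1, \dots, d)$.

Algebras are nonempty, and nullary operations are replaced by constant unary ones. Hence the set $\Sub(\A^d)$ of subuniverses of $\A^d$ contains $\emptyset$. An operation of arity at least $3$ is a \emph{near-unanimity operation} if it returns $x$ whenever all arguments, with at most one exception, equal $x$.

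For binary relations $r$ and $s$ on $A$ and for $a \in A$, let
\begin{gather*}
rs := \{ (a,c) \mid (a,b) \in r \text{ and } (b,c) \in s \text{ for some } b \}, \\
r\cv := \{ (b,a) \mid (a,b) \in r \}, \qquad r(a) := \{ b \mid (a,b) \in r \}.
\end{gather*}
We write $\wedge$ for intersection, and $0$, $1$, $\top$ for the empty, the diagonal and the full relation. Thus $\bS_2(\A) = (\Sub(\A^2); \wedge, \cdot, {}\cv, 0, 1, \top)$.

\subsection{Networks}

Throughout this subsection, $d \geq 2$ is an integer, $S$ is a finite lattice with bounds $0 \neq \top$, and $\Delta$ is a fixed element of $S$.

A \emph{labelling} on a finite nonempty set $V$ of \emph{nodes} is a map $N \colon V^d \to S$. Labellings on the same set are ordered pointwise. The \emph{pullback} of $N$ along $f \colon W \to V$ is given by $f^*N(\vect{x}) := N(f\vect{x})$; the restriction $N|_U$ to a subset $U$ is a special case. A \emph{homomorphism} from a labelling $K$ on $W$ to $N$ is a map $f \colon W \to V$ with $f^*N \leq K$.

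Nodes $u$ and $v$ are \emph{twins} in $N$ if $N(\vect{x}[i \to u]) = N(\vect{x}[i \to v])$ for all $\vect{x}$ and $i$. This is an equivalence relation. Let $\emptyset \neq P \subseteq V$. A sequence $z_1, \dots, z_{d+1}$ of distinct nodes outside $P$ is \emph{homogeneous over $P$} if every order-preserving bijection between two of its subsequences of length at most $d$, extended by the identity on $P$, preserves the labels.

\begin{definition}
\label{def:admissible}
A class of labellings, whose members we call \emph{networks,} is \emph{admissible} if the elements that occur as labels in networks are exactly the nonzero elements of $S$ and the following conditions hold.
\begin{enumerate}[label=\upshape{(N\arabic*)}]
\item\label{N:pull} Every pullback of a network is a network.
\item\label{N:join} The pointwise join of two networks on the same set is a network.
\item\label{N:twin} Nodes $u$ and $v$ of a network $N$ are twins if and only if $N(u,v,\dots,v) \leq \Delta$.
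\item\label{N:det} If $N$ and $K$ are networks on $[d]$ and $N(\iota) \leq K(\iota)$, then $N \leq K$.
\item\label{N:amal} Let $N$ and $K$ be networks on $V$ and $U \cup \{w\}$, where $U \subseteq V$ may be empty and $w \notin V$. If $N \leq K$ on $U^d$, then there is a network $L$ on $V \cup \{w\}$ with $L|_V = N$ and $L|_{U \cup \{w\}} \leq K$.
\item\label{N:loop} If $z_1, \dots, z_{d+1}$ is homogeneous over $P$ in a network $N$, then there is a network $L \leq N|_{P \cup \{z_1, z_2\}}$ with $L|_P = N|_P$ in which $z_1$ and $z_2$ are twins.
\end{enumerate}
\end{definition}

Fix an admissible class. A network $M$ is \emph{injective} if, for every network $K$, every homomorphism from a restriction of $K$ to $M$ extends to a homomorphism from $K$ to $M$.

\begin{lemma}
\label{lem:amalgam}
Let $N$ and $K$ be networks on $V$ and $W$, with $N \leq K$ on $(V \cap W)^d$. Then there is a network $L$ on $V \cup W$ with $L|_V = N$ and $L|_W \leq K$.
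\end{lemma}

\begin{proof}
Add the nodes of $W \setminus V$ one at a time, using \ref{N:amal}.
\end{proof}

\begin{lemma}
\label{lem:initial}
There is a network $N_0$ on a set $P$ of $d(|S|-1)$ nodes in which every nonzero element of $S$ occurs as a label.
\end{lemma}

\begin{proof}
By \ref{N:pull}, every $t \neq 0$ is a label of a network $N_t$ on a $d$-element set $V_t$. Take these sets to be disjoint, and let $P$ be their union. Repeated use of Lemma~\ref{lem:amalgam} gives a network $L_t$ on $P$ that equals $N_t$ on $V_t$ and lies below $N_s$ on $V_s$ for every $s$. The join of all $L_t$ is a network by \ref{N:join}, and its restriction to $V_t$ is $N_t$.
\end{proof}

An \emph{extension} is a network on a superset of $P$ whose restriction to $P$ is $N_0$. Since $S$ is finite, Ramsey's theorem provides a number $R$ such that every extension with more than $R$ nodes outside $P$ has a sequence that is homogeneous over $P$.

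\begin{lemma}
\label{lem:injective}
There is an injective network with at most $|P| + R$ nodes that has no distinct twins and has every nonzero element of $S$ as a label.
\end{lemma}

\begin{proof}
Call an extension \emph{minimal} if no extension on the same set lies strictly below it. Every extension lies above a minimal one. If $N$ is a minimal extension on $V$ and $P \subseteq U \subseteq V$, then $N|_U$ is minimal, because Lemma~\ref{lem:amalgam} would turn an extension $L < N|_U$ into an extension strictly below $N$.

Call an extension \emph{reduced} if no two distinct nodes outside $P$ are twins. Suppose that $z_1, \dots, z_{d+1}$ is homogeneous over $P$ in a minimal extension $N$. By the previous paragraph, the network $L$ of \ref{N:loop} equals $N|_{P \cup \{z_1,z_2\}}$. Hence $z_1$ and $z_2$ are twins in $N$, by \ref{N:twin}. So a reduced minimal extension has at most $|P| + R$ nodes. Since $N_0$ is one, we can choose a reduced minimal extension $N$ whose set of nodes $V$ is as large as possible.

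We claim that $N$ is injective. It is enough to extend homomorphisms by one node. Let $K$ be a network on $U \cup \{w\}$, where $w \notin U$ and $U \cup \{w\}$ is disjoint from $V$, and let $f$ be a homomorphism from $K|_U$ to $N$. Pull $N$ back along the map $V \cup U \to V$ that is the identity on $V$ and $f$ on $U$, and apply \ref{N:amal} to this pullback and $K$. We obtain a network $L$ on $V \cup U \cup \{w\}$ with $L|_V = N$ and $L|_{U \cup \{w\}} \leq K$. By \ref{N:twin}, each $u \in U$ is a twin of $f(u)$ in $L$.

Let $L'$ be a minimal extension below $L|_{V \cup \{w\}}$. Then $L'|_V = N$, since $N$ is minimal. By the choice of $N$, the extension $L'$ is not reduced. Distinct nodes of $V \setminus P$ are not twins in $L'$, by \ref{N:twin}, so $w$ has a twin $v \in V$ in $L'$. Extend $f$ to maps $f_v$ and $f_w$ by sending $w$ to $v$ and to $w$, respectively. For every $\vect{x} \in (U \cup \{w\})^d$,
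\[
N(f_v\vect{x}) = L'(f_v\vect{x}) = L'(f_w\vect{x}) \leq L(f_w\vect{x}) = L(\vect{x}) \leq K(\vect{x}).
\]
Thus $f_v$ is a homomorphism, and the claim is proved.

Finally, let $M$ be the restriction of $N$ to a set of representatives of the classes of twins. Then $N$ is a pullback of $M$ along a retraction, so $M$ is injective and has the same labels as $N$. It has no distinct twins by \ref{N:twin}.
\end{proof}

\begin{proposition}
\label{prop:algebra}
Let $M$ be a network on a set $A$ as in Lemma~\ref{lem:injective}, and put
\[
h(r) := \{ \vect{a} \in A^d \mid M(\vect{a}) \leq r \} \qquad (r \in S).
\]
Let $\A$ be the algebra on $A$ whose operations are all operations preserving every relation $h(r)$.
\begin{enumerate}[label=\upshape{(\roman*)}]
\item\label{alg:ext} Every partial operation on $A$ with nonempty domain that preserves all $h(r)$ extends to an operation of $\A$.
\item\label{alg:NU} $\A$ has a near-unanimity operation of arity $d+1$.
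\item\label{alg:bij} $h$ is a bijection from $S$ onto $\Sub(\A^d)$ that preserves $\wedge$, $0$ and $\top$.
\end{enumerate}
\end{proposition}

\begin{proof}
\ref{alg:ext}
Let $\pr_1, \dots, \pr_k \colon A^k \to A$ be the projections. Then $M_k := \bigvee_i \pr_i^* M$ is a network on $A^k$, and $M_k(\vect{x}) \leq r$ if and only if $\pr_i \vect{x} \in h(r)$ for all $i$. Hence a partial operation with domain $U \subseteq A^k$ preserves all $h(r)$ if and only if it is a homomorphism from $M_k|_U$ to $M$. Now use injectivity.

\ref{alg:NU}
Let $U$ consist of the tuples in $A^{d+1}$ in which some value occurs at least $d$ times, and let $f \colon U \to A$ return that value. Any $d$ members of $U$ have a common coordinate at which none of them deviates. So for each $\vect{x} \in U^d$ there is an $i$ with $f\vect{x} = \pr_i \vect{x}$. Thus $f$ preserves every $d$-ary relation, and \ref{alg:ext} applies.

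\ref{alg:bij}
Each $h(r)$ is a subuniverse, and $h$ preserves $\wedge$ and $\top$. The labels of $M$ are exactly the nonzero elements of $S$. Therefore $h(0) = \emptyset$, and $h(r) \subseteq h(s)$ implies $r \leq s$.

Let $B = \{\vect{a}_1, \dots, \vect{a}_k\}$ be a nonempty subuniverse of $\A^d$. Take $\vect{x} \in (A^k)^d$ with $\pr_i \vect{x} = \vect{a}_i$ for all $i$, and put $r := M_k(\vect{x})$. Then $B \subseteq h(r)$. Conversely, let $\vect{b} \in h(r)$. By \ref{N:det}, $\vect{b}^*M \leq \vect{x}^*M_k$. If $x_i = x_j$, this gives $M(b_i, b_j, \dots, b_j) \leq \Delta$, and so $b_i = b_j$. Hence $x_i \mapsto b_i$ is a well-defined homomorphism from a restriction of $M_k$ to $M$. It extends to an operation $f$ of $\A$, and $\vect{b} = f(\vect{a}_1, \dots, \vect{a}_k) \in B$.
\end{proof}

\section{Laws of binary relations}
\label{sec:laws}

A structure $\bS = (S; \wedge, \cdot, {}\cv, 0, 1, \top)$ is a \emph{relation system} if it satisfies the following axioms. Multiplication binds more strongly than $\wedge$.
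\begin{enumerate}[label=\upshape{(A\arabic*)}]
\item\label{A:basic} $(S; \wedge)$ is a semilattice with least element $0$ and greatest element $\top \neq 0$; $(S; \cdot, 1)$ is a monoid with order-preserving multiplication; and
\[
0r = r0 = 0, \quad (r\cv)\cv = r, \quad (rs)\cv = s\cv r\cv, \quad (r \wedge s)\cv = r\cv \wedge s\cv.
\]
\item\label{A:mod} $rs \wedge t \leq (r \wedge ts\cv)s$.
\item\label{A:simple} If $r \neq 0$, then $\top r \top = \top$.
\end{enumerate}
These laws hold for binary relations on any nonempty set; \ref{A:mod} is the modular law of allegories~\cite{FreSce}. The \emph{range} of an element $r$ is $\rho(r) := 1 \wedge r\cv r$. For an actual relation, it is the diagonal of the set of second coordinates.

\begin{definition}
A \emph{majority system} is a finite relation system that satisfies the following axioms.
\begin{enumerate}[label=\upshape{(A\arabic*)},start=4]
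\item\label{A:dist} If $p$, $s$, $t$ have the same range, then
\[
ps\cv \wedge pt\cv \wedge \top(s \wedge t)\cv \leq p(s \wedge t)\cv.
\]
\item\label{A:range} If $p$, $q$, $s$, $t$ have the same range, $k \leq 1$, and $g = k(s \wedge t)$, then
\[
pq\cv \wedge pg\cv gq\cv \leq p\,\rho(g)\,q\cv.
\]
\item\label{A:loop} If $p$, $q$, $r$ have the same range, $p \leq pr\cv$, $q \leq qr\cv$, and $r \leq rr\cv$, then
\[
pq\cv \leq p(r \wedge 1)q\cv.
\]
\end{enumerate}
\end{definition}

We call \ref{A:loop} the \emph{loop law.} The next lemma collects standard rules of calculation, which we will use freely. By \ref{A:basic}, the converse is an order automorphism that fixes $0$, $1$ and $\top$, and $\top\top = \top$.

\begin{lemma}
\label{lem:calc}
The following hold in every relation system, where $e, f \leq 1$.
\begin{enumerate}[label=\upshape{(\roman*)}]
\item\label{c:mod} $rs \wedge t \leq r(s \wedge r\cv t)$.
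\item\label{c:range} $\rho(r) = 1 \wedge \top r$, $r = r\rho(r)$, $\top r = \top\rho(r)$, and $\rho(sr) \leq \rho(r)$.
\item\label{c:sub} $e\cv = e = ee = \rho(e)$, $ef = fe$, and $\rho(re) = \rho(r)e$.
\item\label{c:meet} $1 \wedge st\cv \leq (s \wedge t)(s \wedge t)\cv$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{c:mod} Apply \ref{A:mod} to $s\cv$, $r\cv$, $t\cv$ and take converses.

\ref{c:range} By \ref{A:mod}, $\top r \wedge 1 \leq r\cv r$. This gives the first equality and hence the last inequality. By \ref{c:mod}, $r = r1 \wedge r \leq r\rho(r) \leq r$. Therefore $\top r = \top r \rho(r) \leq \top\rho(r) \leq \top r\cv r \leq \top r$.

\ref{c:sub} We have $e = e\rho(e) \leq ee\cv e \leq e\cv$. So $e = e\cv$ and $e \leq eee \leq ee \leq e$, whence $\rho(e) = e$. Since $ef \leq 1$, we get $ef = (ef)\cv = fe$. Finally, $\rho(re) = 1 \wedge \top\rho(r)e = \rho(\rho(r)e) = \rho(r)e$.

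\ref{c:meet} By \ref{A:mod} and then \ref{c:mod}, $st\cv \wedge 1 \leq (s \wedge t)t\cv \wedge 1 \leq (s \wedge t)(s \wedge t)\cv$.
\end{proof}

\section{Subalgebra systems of majority algebras}
\label{sec:majority}

\begin{theorem}
\label{thm:main}
A structure $\bS$ is isomorphic to $\bS_2(\A)$ for some finite majority algebra $\A$ if and only if it is a majority system. If $|S| = n$, then $\A$ can be chosen with fewer than $n^{3n}$ elements.
\end{theorem}

We first check that the axioms are necessary. For their sufficiency, which takes more work, we show that the path-consistent labellings over a majority system form an admissible class. Necessity rests on the following well-known Helly property.

\begin{lemma}
\label{lem:Helly}
Let $\A$ be a majority algebra, let $r_1, \dots, r_k \in \Sub(\A^2)$ have the same range, where $k \geq 2$, and let $a_1, \dots, a_k \in A$. If the sets $r_i(a_i)$ intersect pairwise, then they have a common element.
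\end{lemma}

\begin{proof}
We use induction on $k$. Let $k \geq 3$, and for $j \in [3]$ choose an element $b_j$ that lies in $r_i(a_i)$ for all $i \neq j$. Fix $i$. At least two of the pairs $(a_i, b_j)$ belong to $r_i$. As the ranges agree, $r_i$ also contains a pair $(a, b_j)$ for the remaining $j$. Applying the majority term to these three pairs gives $(a_i, m(b_1,b_2,b_3)) \in r_i$.
\end{proof}

\begin{proposition}
\label{prop:necessity}
If $\A$ is a majority algebra, then $\bS_2(\A)$ satisfies \ref{A:basic}--\ref{A:range}. If $\A$ is also finite, then $\bS_2(\A)$ satisfies \ref{A:loop}.
\end{proposition}

\begin{proof}
Only the last three axioms need an argument.

\ref{A:dist}: If $(a,c)$ belongs to the left side, then $p(a)$, $s(c)$, $t(c)$ intersect pairwise. A common element shows that $(a,c) \in p(s \wedge t)\cv$.

\ref{A:range}: Let $(a,b)$ belong to the left side. Then $p(a)$ meets $q(b)$, and there is a $c$ such that $g(c)$ meets both of them. As $g(c) \neq \emptyset$, we have $g(c) = s(c) \cap t(c)$. So $p(a)$, $q(b)$, $s(c)$, $t(c)$ intersect pairwise. A common element lies in $g(c)$ and shows that $(a,b) \in p\rho(g)q\cv$.

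\ref{A:loop}: Let $(a,b) \in pq\cv$. We construct $c_1, c_2, \ldots \in p(a) \cap q(b)$ with $(c_i,c_j) \in r$ whenever $i < j$. Given $c_1, \dots, c_k$, consider the sets $p(a)$, $q(b)$, $r(c_1), \dots, r(c_k)$. The set $r(c_i)$ meets $p(a)$ because $p \leq pr\cv$, it meets $q(b)$ because $q \leq qr\cv$, and it meets $r(c_j)$ for $j > i$ because $r \leq rr\cv$. Let $c_{k+1}$ be a common element of all these sets. Since $A$ is finite, $c_i = c_j$ for some $i < j$. Then $(c_i,c_i) \in r \wedge 1$, so $(a,b) \in p(r \wedge 1)q\cv$.
\end{proof}

Now let $\bS$ be a majority system. Being a finite semilattice with a greatest element, it is a lattice. Take $d := 2$ and $\Delta := 1$, and write $N_{xy}$ for $N(x,y)$. In this section, a \emph{network} is a labelling with nonzero labels such that
\[
N_{xx} \leq 1, \qquad N_{yx} = N_{xy}\cv, \qquad N_{xy} \leq N_{xz}N_{zy}
\]
for all nodes $x$, $y$, $z$. From $N_{yy} \leq N_{yx}N_{xy}$ and $N_{xy} \leq N_{xy}N_{yy}$ we get
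\begin{equation}
\label{eq:loops}
N_{yy} = \rho(N_{xy}), \qquad N_{xy} = N_{xy}N_{yy} = N_{xx}N_{xy}.
\end{equation}
The following lemma is the only place where \ref{A:dist} and \ref{A:range} are needed.

\begin{lemma}
\label{lem:extension}
Let $N$ be a network on $V$, and let $(r_x)_{x \in V}$ be a family of elements with the same range such that $N_{xy} \leq r_x r_y\cv$ for all $x, y \in V$. Then, for a new node $w$, there is a network $L$ on $V \cup \{w\}$ with $L|_V = N$ and $L_{xw} \leq r_x$ for all $x \in V$.
\end{lemma}

\begin{proof}
Call a family \emph{suitable} if it satisfies the hypotheses. As $S$ is finite, we may assume that no suitable family lies strictly below $(r_x)$. Let $e$ be the common range.

\emph{Claim.} Let $u \in V$ and $g = k(s \wedge t)$, where $k \leq 1$ and $\rho(s) = \rho(t) = e$. Suppose that
\begin{equation}
\label{eq:claim}
g \leq r_u, \qquad N_{uu} \leq gg\cv, \qquad N_{yu} \leq r_y g\cv \quad \text{for all } y \in V.
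\end{equation}
Then $g = r_u$.

To prove this, put $f := \rho(g) \leq e$. For all $y, z \in V$, axiom \ref{A:range} yields
\[
N_{yz} \leq r_y r_z\cv \wedge N_{yu}N_{uz} \leq r_y r_z\cv \wedge r_y g\cv g r_z\cv \leq r_y f r_z\cv = (r_y f)(r_z f)\cv.
\]
Moreover, $N_{yu} \leq r_y g\cv = (r_y f)g\cv$ and $\rho(r_y f) = ef = f$. Hence the family with $g$ in position $u$ and $r_y f$ in each position $y \neq u$ is suitable. It lies below $(r_x)$, which proves the claim.

We apply the claim twice. First take $k := N_{uu}$ and $s := t := r_u$, so that $g = N_{uu}r_u$. Then $N_{yu} = N_{yu}N_{uu} \leq r_y r_u\cv N_{uu} = r_y g\cv$ for all $y$. In particular, $N_{uu} = N_{uu}N_{uu} \leq N_{uu} r_u g\cv = gg\cv$. So \eqref{eq:claim} holds, and
\begin{equation}
\label{eq:domain}
r_u = N_{uu}r_u \quad \text{for all } u \in V.
\end{equation}

Next let $u, v \in V$, and take $k := 1$, $s := r_u$ and $t := N_{uv}r_v$. We have $\rho(t) \leq e$. By \eqref{eq:domain}, $r_v = N_{vv}r_v \leq N_{vu}t$, so $\rho(t) = e$. For every $y$,
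\[
N_{yu} \leq r_y s\cv \qquad \text{and} \qquad N_{yu} \leq N_{yv}N_{vu} \leq r_y r_v\cv N_{vu} = r_y t\cv.
\]
For $y = u$, the second inequality and Lemma~\ref{lem:calc}\ref{c:meet} give $N_{uu} \leq 1 \wedge st\cv \leq gg\cv$. Hence $N_{yu} = N_{yu}N_{uu} \leq \top g\cv$, and \ref{A:dist} gives $N_{yu} \leq r_y g\cv$. So \eqref{eq:claim} holds again, and
\begin{equation}
\label{eq:triangle}
r_u \leq N_{uv}r_v \quad \text{for all } u, v \in V.
\end{equation}

Extend $N$ by $L_{xw} := r_x$, $L_{wx} := r_x\cv$ and $L_{ww} := e$. These labels are nonzero, because $N_{xx} \leq r_x r_x\cv$ and $r_x = r_x e$. Up to converses, the triangle inequalities that involve $w$ are \eqref{eq:triangle} and
\[
N_{xy} \leq r_x r_y\cv, \qquad r_x \leq r_x e, \qquad e \leq r_x\cv r_x, \qquad e \leq ee,
\]
all of which hold.
\end{proof}

\begin{proposition}
\label{prop:admissible}
The networks over a majority system form an admissible class.
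\end{proposition}

\begin{proof}
Every $t \neq 0$ is a label of the network on $[2]$ with $N_{12} = t$, $N_{21} = t\cv$, $N_{11} = \rho(t\cv)$, $N_{22} = \rho(t)$. Condition \ref{N:pull} is immediate. Condition \ref{N:join} holds because multiplication is order-preserving and the converse is an order automorphism, and \ref{N:det} follows from \eqref{eq:loops}.

Condition \ref{N:twin}: If $u$ and $v$ are twins, then $N_{uv} = N_{uu} \leq 1$. If $N_{uv} \leq 1$, then $N_{xv} \leq N_{xu}N_{uv} \leq N_{xu}$ for all $x$. By symmetry $N_{xu} = N_{xv}$, so $u$ and $v$ are twins.

Condition \ref{N:amal}: Put $e := K_{ww}$. Let $r_x := K_{xw}$ for $x \in U$, and $r_x := \top e$ for $x \in V \setminus U$. All these elements have range $e$. If $x, y \in U$, then $N_{xy} \leq K_{xy} \leq r_x r_y\cv$. If $x, y \notin U$, then $r_x r_y\cv = \top e \top = \top$ by \ref{A:simple}. If $x \in U$ and $y \notin U$, then
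\[
N_{xy} = N_{xx}N_{xy} \leq K_{xw}K_{wx}\top \leq K_{xw}\top = K_{xw}e\top = r_x r_y\cv,
\]
and the remaining case follows by taking converses. Lemma~\ref{lem:extension} gives the required network $L$; note that $L_{ww} = \rho(L_{xw}) \leq e$.

Condition \ref{N:loop}: Let $z_1, z_2, z_3$ be homogeneous over $P$. Put $r := N_{z_1z_2}$, and $p_c := N_{cz_1} = N_{cz_2}$ for $c \in P$. All these elements have the range $N_{z_1z_1} = N_{z_2z_2}$. Furthermore,
\[
r \leq N_{z_1z_3}N_{z_3z_2} = rr\cv \qquad \text{and} \qquad p_c \leq N_{cz_2}N_{z_2z_1} = p_c r\cv.
\]
Let $e := r \wedge 1$. By the loop law, $N_{cc'} \leq p_c p_{c'}\cv \leq (p_c e)(p_{c'}e)\cv$ for all $c, c' \in P$, and the elements $p_c e$ have the common range $\rho(r)e$. Lemma~\ref{lem:extension} extends $N|_P$ to a network $K$ on $P \cup \{w\}$ with $K_{cw} \leq p_c e \leq p_c$ and $K_{ww} \leq \rho(r)e \leq \rho(r) \wedge r \wedge r\cv$. Let $L$ be the pullback of $K$ along the map that fixes $P$ and sends $z_1$ and $z_2$ to $w$. Then $L$ is as required.
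\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Necessity is Proposition~\ref{prop:necessity}. Let $\bS$ be a majority system. Propositions~\ref{prop:admissible} and \ref{prop:algebra} give an injective network $M$, a finite majority algebra $\A$, and a bijection $h \colon S \to \Sub(\A^2)$ preserving $\wedge$, $0$ and $\top$. Clearly $h(r\cv) = h(r)\cv$. Since $M$ has no distinct twins, $h(1)$ is the diagonal. The triangle inequality gives $h(r)h(s) \subseteq h(rs)$.

Conversely, let $(a,b) \in h(rs)$, and let $K$ be the pullback of $M$ along the map $1 \mapsto a$, $2 \mapsto b$. The elements $r_1 := r\rho(s\cv)$ and $r_2 := s\cv\rho(r)$ have the same range $\rho(r)\rho(s\cv)$, and $K_{12} \leq rs = r_1 r_2\cv$. Hence $K_{22} = \rho(K_{12}) \leq \rho(r_2\cv) \leq r_2 r_2\cv$, and likewise $K_{11} \leq r_1 r_1\cv$. By Lemma~\ref{lem:extension}, $K$ extends to a network $L$ with $L_{1w} \leq r$ and $L_{w2} \leq s$. Since $M$ is injective, there is a $c \in A$ with $M_{ac} \leq r$ and $M_{cb} \leq s$. Thus $h$ is an isomorphism.

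It remains to bound $|A|$. Put $k := n - 1$, so that $|P| = 2k$. Sort the nodes $z \notin P$ of an extension $N$ into at most $k^{2k}$ classes according to the tuple $(N_{cz})_{c \in P}$, which also determines all $N_{zc}$ and $N_{zz}$. Order each class linearly, and give a pair $z < z'$ the colour $N_{zz'}$. A monochromatic triangle is homogeneous over $P$, and every colouring of the pairs of a set of $3 \cdot k!$ elements with $k$ colours has such a triangle~\cite{GreGle}. So we may take $R = 3 \cdot k! \cdot k^{2k}$, and $|A| \leq 2k + 3k^{3k} < n^{3n}$.
\end{proof}

Theorems~\ref{thm:Bergman} and \ref{thm:main} together give the classification.

\begin{corollary}
The assignment $\A \mapsto \bS_2(\A)$ induces a bijection between the categorical equivalence classes of finite majority algebras and the isomorphism classes of majority systems.
\end{corollary}

The axioms become simpler in two special cases. The algebras of \cite{Kaarli} fall under the first of them, and those of \cite{KaaMar} under both.

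\begin{corollary}
Let $\bS$ be a finite relation system.
\begin{enumerate}[label=\upshape{(\roman*)}]
\item\label{cor:min} $\bS \cong \bS_2(\A)$ for a finite minimal majority algebra $\A$ if and only if $1$ is an atom, $p(s \wedge t) = ps \wedge pt$ whenever $s \wedge t \neq 0$, and $0 \neq r \leq rr\cv$ implies $1 \leq r$.
\item\label{cor:arith} $\bS \cong \bS_2(\A)$ for a finite algebra $\A$ generating an arithmetical variety if and only if $\bS$ satisfies \ref{A:dist}, \ref{A:range} and the identity $rr\cv r = r$.
\end{enumerate}
\end{corollary}

\begin{proof}
\ref{cor:min}
The subuniverses of $\A$ correspond to the elements of $\bS_2(\A)$ below $1$, so $\A$ is minimal exactly when $1$ is an atom. Assume that $1$ is an atom of $\bS$. Then every $r \neq 0$ satisfies $\rho(r) = 1$ and $\top r = \top$. So \ref{A:range} is trivial, and \ref{A:dist} becomes the stated distributive law. If $0 \neq r \leq rr\cv$, then \ref{A:loop} with $p = q = \top$ gives $r \wedge 1 \neq 0$, that is, $1 \leq r$. Conversely, \ref{A:loop} holds trivially when $1 \leq r$, and also when $r = 0$, since then $p = 0$.

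\ref{cor:arith}
A variety is arithmetical if and only if it has a majority term and a Mal'cev term~\cite{Pixley}. A Mal'cev term forces $rr\cv r = r$, so the conditions are necessary. Assume now that they hold. If $r \leq rr\cv$, then $r\cv \leq rr\cv$, so $\rho(r) \leq r\cv r \leq rr\cv r = r$. Hence $p(r \wedge 1) = p$ whenever $\rho(p) = \rho(r)$, and \ref{A:loop} follows.

Let $\A$ and $h$ be as in the proof of Theorem~\ref{thm:main}, and define a partial operation by $f(a,b,b) = f(b,b,a) = a$. On two triples of the same shape, $f$ acts as a projection. If $(a,b,b)$ and $(b',b',a')$ are related coordinatewise by $h(r)$, then $(a,a') \in h(rr\cv r) = h(r)$, and the opposite order is symmetric. So $f$ preserves all $h(r)$, and it extends to a Mal'cev operation of $\A$ by Proposition~\ref{prop:algebra}\ref{alg:ext}.
\end{proof}

The next two propositions limit the ways in which Theorem~\ref{thm:main} could be improved.

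\begin{proposition}
\label{prop:Q}
There is a seven-element structure that satisfies \ref{A:basic}--\ref{A:range} and every identity valid in all majority systems, but fails \ref{A:loop}.
\end{proposition}

\begin{proof}
The relations $\emptyset$, $=$, $<$, $\leq$, $>$, $\geq$, $\mathbb{Q}^2$ on $\mathbb{Q}$ are closed under intersection, composition and converse, and the median operation preserves them. By Proposition~\ref{prop:necessity}, they satisfy \ref{A:basic}--\ref{A:range}. The loop law fails when $p = q = \top$ and $r$ is the relation $<$.

Let $t_1 = t_2$ be an identity of majority systems, and let a pair belong to the value of $t_1$ at some of these relations. This is witnessed by a finite set $F \subseteq \mathbb{Q}$, which is closed under the median. After restricting the relations to $F$, the pair still belongs to the value of $t_1$, and hence to that of $t_2$. It therefore belongs to the value of $t_2$ computed in $\mathbb{Q}$. The other inclusion is symmetric.
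\end{proof}

\begin{proposition}
\label{prop:lower}
For every even $n \geq 4$, there is an $n$-element majority system $\bS$ such that $|B| \geq 2^{n/2-1}$ whenever $\bS \cong \bS_2(\B)$.
\end{proposition}

\begin{proof}
Let $n = 2k+2$. For $a, b \in \mathbb{Z}_2^k$, let $\ell(a,b)$ be the length of their longest common prefix. Put
\[
\theta_i := \{ (a,b) \mid \ell(a,b) \geq i \} \quad (0 \leq i \leq k), \qquad \sigma_i := \theta_{i-1} \setminus \theta_i \quad (1 \leq i \leq k).
\]
These relations are symmetric, they commute, and any two of them are nested or disjoint. We have $\theta_i\theta_j = \theta_i$ and $\sigma_i\theta_j = \sigma_i$ for $i \leq j$; $\theta_i\sigma_j = \theta_i$ and $\sigma_i\sigma_j = \sigma_i$ for $i < j$; and $\sigma_i\sigma_i = \theta_i$. Together with $\emptyset$, they thus form an $n$-element relation system $\bS$.

Let $m(a,b,c) := b$ if $\ell(b,c) > \ell(a,b)$, and $m(a,b,c) := a$ otherwise. This majority operation commutes with translations and with truncation to the first $i$ coordinates. Each of $\theta_i$ and $\sigma_i$ says that two such truncations differ by a fixed vector, so $m$ preserves them. Since the axioms are universal, $\bS$ is a majority system by Proposition~\ref{prop:necessity}.

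If $\bS \cong \bS_2(\B)$, then the $\theta_i$ correspond to a descending chain of equivalence relations on $B$. As $1 \leq \sigma_i\sigma_i$, $\sigma_i \leq \theta_{i-1}$ and $\sigma_i \wedge \theta_i = 0$, every class of $\theta_{i-1}$ contains at least two classes of $\theta_i$. Hence $|B| \geq 2^k$.
\end{proof}

\section{Subalgebra systems of algebras with a near-unanimity term}
\label{sec:NU}

Fix $d \geq 2$. For $d$-ary relations on a set $A$ and for $\tau \colon [d] \to [d]$, define
\begin{align*}
\pi_\tau(r) &:= \{ \vect{a}\tau \mid \vect{a} \in r \}, \\
\omega(r_1, \dots, r_d) &:= \{ \vect{a} \in A^d \mid \text{for some } b \in A,\ \vect{a}[i \to b] \in r_i \text{ for all } i \in [d] \}.
\end{align*}
Let $\bS_d(\A) := (\Sub(\A^d); \wedge, (\pi_\tau)_\tau, \omega, 0, \top)$. For $d = 2$, this structure is term equivalent to the one considered so far. Let $\mathcal{K}_d$ be the class of structures isomorphic to $\bS_d(\A)$ for a finite algebra $\A$ with a near-unanimity term of arity $d+1$.

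\begin{theorem}
\label{thm:NU}
For every $d \geq 2$, there is a first-order sentence whose finite models are exactly the members of $\mathcal{K}_d$. In particular, membership in $\mathcal{K}_d$ is decidable in polynomial time.
\end{theorem}

The sentence is the conjunction of conditions \ref{B:basic}--\ref{B:wit} below. To state them, let $\bS$ be a finite structure of the signature of $\bS_d(\A)$ that satisfies
\begin{enumerate}[label=\upshape{(B\arabic*)}]
\item\label{B:basic} $(S; \wedge)$ is a semilattice with bounds $0 \neq \top$, and $\omega$ and all $\pi_\tau$ are order-preserving.
\end{enumerate}
Put $\Delta := \pi_{(1,\dots,1)}(\top)$. In this section, a \emph{network} is a labelling $N$ with nonzero labels such that
\[
N(\vect{x}\tau) = \pi_\tau(N(\vect{x})), \qquad N(\vect{x}) \leq \omega\bigl(N(\vect{x}[1 \to v]), \dots, N(\vect{x}[d \to v])\bigr)
\]
for all $\vect{x}$, $\tau$ and $v$. A labelling is a network if and only if its restrictions to at most $d+1$ nodes are networks.

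We use two constructions on a network $N$ on $V$. Each is defined provided that the greatest networks it mentions exist.
\begin{itemize}
\item \emph{Adding a free node} $w \notin V$. For $\vect{y} \in (V \cup \{w\})^d$, let $Y$ be the set of entries of $\vect{y}$. Put $N^+(\vect{y}) := L(\vect{y})$, where $L$ is the greatest network on $Y$ with $L \leq N$ on $(Y \cap V)^d$.
\item \emph{Imposing a label} $r$ on $\vect{x} \in V^d$, where $0 \neq r \leq N(\vect{x})$. For $\vect{y} \in V^d$, let $Y$ be the set of entries of $\vect{x}$ and $\vect{y}$. Put $N^{\vect{x},r}(\vect{y}) := L(\vect{y})$, where $L$ is the greatest network on $Y$ with $L \leq N|_Y$ and $L(\vect{x}) \leq r$.
\end{itemize}
The remaining conditions are these.
\begin{enumerate}[label=\upshape{(B\arabic*)},start=2]
\item\label{B:small} \ref{N:join} and \ref{N:twin} hold for networks with at most $d+1$ nodes.
\item\label{B:constr} If $N$ is a network with at most $2d+1$ nodes, then $N^+$ and all $N^{\vect{x},r}$ are defined and are networks.
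\item\label{B:loop} Let $N$ be a network on $P \cup \{z_1, \dots, z_{d+1}\}$, where $|P| \leq d$ and $z_1, \dots, z_{d+1}$ is homogeneous over $P$. Put $\vect{x} := (z_1, z_2, \dots, z_2)$ and $r := N(\vect{x}) \wedge \Delta$. Then $r \neq 0$ and $N^{\vect{x},r}|_P = N|_P$.
\item\label{B:wit} For every $t \neq 0$:
\begin{enumerate}[label=\upshape{(\alph*)}]
\item there is a network $K$ on $[d]$ with $K(\iota) = t$;
\item if $t \leq \pi_\tau(r)$, there is a network $K$ on $[d]$ with $K(\iota) \leq r$ and $K(\iota\tau) = t$;
\item if $t \leq \omega(r_1, \dots, r_d)$, there is a network $K$ on $[d+1]$ with $K(\iota) = t$ and $K(\iota[i \to d+1]) \leq r_i$ for all $i$.
\end{enumerate}
\end{enumerate}
Each condition quantifies over a number of elements of $S$ that is bounded in terms of $d$, so it is a first-order sentence.

For a network $N$ on $V$ over $\bS_d(\A)$, a \emph{solution} is a map $\alpha \colon V \to A$ with $\alpha\vect{x} \in N(\vect{x})$ for all $\vect{x}$. The solutions form a subuniverse $\Sol(N)$ of $\A^V$. Conversely, every nonempty subuniverse $C$ of $\A^V$ gives a network $N_C(\vect{x}) := \{ \alpha\vect{x} \mid \alpha \in C \}$. The next lemma is known (G.~Bergman~\cite{GBergman}; Jeavons, Cohen and Cooper~\cite{JeaCohCoo}); we prove it in the form we need.

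\begin{lemma}
\label{lem:global}
Let $\A$ have a near-unanimity term $\nu$ of arity $d+1$, and let $N$ be a network over $\bS_d(\A)$. Then every solution of a restriction of $N$ extends to a solution of $N$, and $N = N_{\Sol(N)}$.
\end{lemma}

\begin{proof}
We show by induction on $|U|$ that a solution $\alpha$ of $N|_U$ extends to any further node $w$. If $|U| \leq d$, let $\vect{x}$ list the nodes of $U$. There is a $b$ with $(\alpha\vect{x})[i \to b] \in N(\vect{x}[i \to w])$ for all $i$. Every tuple over $U \cup \{w\}$ that contains $w$ has the form $\vect{x}[i \to w]\tau$, so $w \mapsto b$ extends $\alpha$ to a solution.

If $|U| > d$, choose distinct $u_1, \dots, u_{d+1} \in U$, and let $w \mapsto b_i$ extend $\alpha|_{U \setminus \{u_i\}}$ to a solution. Put $b := \nu(b_1, \dots, b_{d+1})$, and let $\vect{y}$ be a tuple over $U \cup \{w\}$ that contains $w$. By the case already treated, for each $i$ there is a solution on the entries of $\vect{y}$ that sends $w$ to $b_i$ and agrees with $\alpha$ elsewhere, except possibly at $u_i$. Applying $\nu$ to these solutions shows that $\alpha$, extended by $w \mapsto b$, maps $\vect{y}$ into $N(\vect{y})$.

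Finally, let $\vect{a} \in N(\vect{x})$. Let $\tau$ send each $i$ to the least $j$ with $x_j = x_i$. Then $N(\vect{x}) = \pi_\tau(N(\vect{x}))$, so $x_i \mapsto a_i$ is well defined. It is a solution on the entries of $\vect{x}$, and so it extends to a solution of $N$.
\end{proof}

\begin{proposition}
\label{prop:NU-nec}
Every member of $\mathcal{K}_d$ satisfies \ref{B:basic}--\ref{B:wit}.
\end{proposition}

\begin{proof}
Consider $\bS_d(\A)$. Condition \ref{B:basic} is clear. By Lemma~\ref{lem:global}, the networks are exactly the labellings $N_C$, and the solutions of a restriction of $N$ are the restrictions of the solutions of $N$.

For \ref{B:small}, the join of $N_C$ and $N_D$ is the network of the subuniverse generated by $C \cup D$. Both sides of \ref{N:twin} say that $\alpha(u) = \alpha(v)$ for all solutions $\alpha$. For \ref{B:constr}, the labellings $N^+$ and $N^{\vect{x},r}$ are the networks of $\Sol(N) \times A$ and of $\{ \alpha \in \Sol(N) \mid \alpha\vect{x} \in r \}$. For the three parts of \ref{B:wit}, take the networks of $t$, of $\{ \vect{a} \in r \mid \vect{a}\tau \in t \}$, and of $\{ (\vect{a},b) \mid \vect{a} \in t \text{ and } \vect{a}[i \to b] \in r_i \text{ for all } i \}$.

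For \ref{B:loop}, take a linearly ordered set $Z$ of $|A| + 1$ new nodes. Define a labelling $N'$ on $P \cup Z$ as follows: to label a tuple, map its entries from $Z$ into $z_1, \dots, z_{d+1}$ by an order-preserving injection, and take the label in $N$. By homogeneity, the choice of the injection does not matter. Each restriction of $N'$ to at most $d+1$ nodes is a pullback of $N$, so $N'$ is a network. Every solution $\alpha$ of $N|_P$ extends to a solution of $N'$, and this takes the same value at two nodes of $Z$. Hence $\alpha$ extends to a solution on $P \cup \{z_1, z_2\}$, and then to a solution of $N$, with equal values at $z_1$ and $z_2$. This is what \ref{B:loop} asserts.
\end{proof}

\begin{proposition}
\label{prop:NU-adm}
If a finite structure satisfies \ref{B:basic}--\ref{B:wit}, then its networks form an admissible class.
\end{proposition}

\begin{proof}
All nonzero elements are labels by \ref{B:wit}(a). Conditions \ref{N:pull} and \ref{N:det} follow from the definition of a network and \ref{B:basic}. Conditions \ref{N:join} and \ref{N:twin} can be checked on at most $d+1$ nodes at a time, so they follow from \ref{B:small}.

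The construction of $N^+$ commutes with restriction of $N$, and that of $N^{\vect{x},r}$ commutes with restriction to any set containing the entries of $\vect{x}$. Therefore \ref{B:constr} holds for networks of every size, and \ref{B:loop} holds for every $P$. In the situation of \ref{B:loop}, the restriction of $N^{\vect{x},r}$ to $P \cup \{z_1,z_2\}$ witnesses \ref{N:loop}.

Let $N$ and $K$ be as in \ref{N:amal}. Add the nodes of $V \setminus U$ to $K$ as free nodes, one at a time. Because the construction uses greatest networks, the resulting network $L$ satisfies
\[
N \leq L|_V \qquad \text{and} \qquad L|_{U \cup \{w\}} \leq K.
\]
Now, for each $\vect{x} \in V^d$ in turn, replace $L$ by $L^{\vect{x},N(\vect{x})}$. These steps never increase a label. They also preserve the inequality $N \leq L|_V$, since for $\vect{y} \in V^d$ the network $N|_Y$ is among those whose greatest member defines the new label of $\vect{y}$. At the end $L|_V = N$, as required.
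\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:NU}]
In view of Proposition~\ref{prop:NU-nec}, we must show that a finite model $\bS$ of \ref{B:basic}--\ref{B:wit} belongs to $\mathcal{K}_d$. Take $M$, $\A$ and $h$ from Propositions~\ref{prop:NU-adm} and \ref{prop:algebra}. It remains to check that $h$ preserves $\pi_\tau$ and $\omega$. The definition of a network and \ref{B:basic} give
\[
\pi_\tau(h(r)) \subseteq h(\pi_\tau(r)), \qquad \omega(h(r_1), \dots, h(r_d)) \subseteq h(\omega(r_1, \dots, r_d)).
\]
For the opposite inclusions, let $\vect{a} \in A^d$ and $t := M(\vect{a})$.

If $t \leq \pi_\tau(r)$, take $K$ from \ref{B:wit}(b). By \ref{N:det}, $\tau^*K = \vect{a}^*M$. So $\tau(i) = \tau(j)$ implies $a_i = a_j$, by \ref{N:twin}, and $\tau(i) \mapsto a_i$ is a homomorphism from a restriction of $K$ to $M$. It extends to a homomorphism $\vect{b} \colon [d] \to A$. Then $\vect{b} \in h(r)$ and $\vect{b}\tau = \vect{a}$.

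If $t \leq \omega(r_1, \dots, r_d)$, take $K$ from \ref{B:wit}(c). By \ref{N:det}, $\vect{a}$ is a homomorphism from $K|_{[d]}$ to $M$. Extend it to $K$, and let $b$ be the image of $d+1$. Then $\vect{a}[i \to b] \in h(r_i)$ for all $i$.
\end{proof}

\section{Concluding remarks}
\label{sec:concluding}

For even $n$, the number of elements needed to represent every $n$-element majority system lies between $2^{n/2-1}$ and $n^{3n}$. We do not know whether $2^{O(n)}$ elements always suffice. For $d \geq 3$, our axioms are phrased in terms of networks, and a short list of laws like \ref{A:dist}--\ref{A:loop} would be desirable.

Our results concern finite algebras. The example in Proposition~\ref{prop:Q} shows that the loop law can fail for relations preserved by a majority operation on an infinite set, so the subalgebra systems of infinite majority algebras require a different characterization.

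\end{document}
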